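# Histogram-Addressed Pauli Embedding for Qubit-Optimal Quantum Image Compression

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

This work determines how many qubits are needed to store an image that must be recovered from a limited number of noisy single-qubit measurements. Each image block is written into the Pauli expectation values of a mixed state, and the blocks are labelled by a sparse histogram of addresses. The decoder uses no classical information about the image. With $n$ qubits and $2^{sn}$ shots, the codec recovers $2^{nE(s)+o(n)}$ bits, where $E$ is given explicitly for every readout error rate below $1/2$. A matching bound shows that no state encoding has a larger exponent, even when the measurement axes are adapted from shot to shot. The optimal qubit count follows for every polynomial, superlinear shot budget. At 1% readout error, for example, an image of $N$ values is recovered at any fixed PSNR from $(\tfrac12+o(1))\log_2N$ qubits and $N^{1.62}$ shots. Every pure-state or fixed-basis representation needs asymptotically twice as many qubits. All results are analytical.

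## 1. INTRODUCTION

Quantum image formats are usually ranked by the size of their register. An image is only useful once it has been read back, however, and present devices read one qubit at a time, with errors, over many repeated shots. A fair comparison must count qubits, shots, readout noise and classical side information together.

The standard formats FRQI [2], NEQR [3] and amplitude embedding [4] store $N$ values in a pure state of at least $\log_2N$ qubits. Tomar and Kumar [1] reduce the register to $\lceil\log_2B\rceil$ qubits by embedding a $B$-bin histogram of block ("bixel") intensities. Their reconstruction formula, however, multiplies classically stored pixel weights by the centre of a classically known bin, and the measured counts do not enter it. The question of how much of an image a small register can itself carry is left open.

Three lines of work bear on this question. Gatti et al. [5] store bits in the statistics of many-body Pauli observables for the purpose of random access. Acharya et al. [6], [7] use states with random Pauli signs to prove tomography lower bounds of about $9.118^n$ and then $10^n/\sqrt n$ copies. Their information bounds concern particular families of states, whereas a limit on storage must hold for every family. Finally, frequency-based channels [8]–[10] describe the classical case, in which data are kept in a histogram and read by sampling, possibly with noise.

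The proposed work combines the bixels and histogram of [1] with Pauli-sign states of the kind used in [6], and proves that the combination has the optimal exponent. Its main contributions are:

- **Self-Contained Codec:** All quantized pixel values are recovered from the measurements, with an explicit finite shot count.
- **Universal Limit:** A matching bound covers all mixed states and all product bases chosen adaptively between shots.
- **Exact Trade-Off:** The relation between qubits, shots and readout error is determined in all five of its regimes.
- **Half the Qubits:** The register shrinks to $(\frac12+o(1))\log_2N$ qubits, and the shot exponent at which this becomes possible is found exactly.

## 2. PROPOSED METHODOLOGY

The pipeline consists of bixel encoding, histogram formation and recovery. The register has $n=n_1+n_2$ qubits, of which $n_1\ge0$ hold an address and $n_2\ge1$ hold data. Every measured bit is flipped independently with probability $p<1/2$, and $W(y|x)$ denotes this noise on strings. Throughout, $\log$ is to base 2, $h$ is the binary entropy in bits, $\varepsilon\in(0,1)$ is the allowed failure probability, and

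$$\eta=1-2p,\qquad \lambda=\eta^2,\qquad \Lambda=\ln(2\cdot4^n/\varepsilon).$$

### 2.1 Bixel Encoding

Each of the $N$ colour values in $[0,1]$ is quantized to $q$ bits, with error at most $2^{-q-1}$. A weight $1\le w\le n_2$ is fixed. The data register has

$$K=\binom{n_2}{w}3^w$$

Pauli strings $\sigma$ with exactly $w$ non-identity factors. The bit stream is padded and cut into $J$ bixels of $K$ bits, with $J$ specified below. The bits are written as signs and multiplied by public, independent, uniform signs. This gives independent uniform signs $u_{j,\sigma}$ for every image. Bixel $j$ is represented by

$$\rho_j=2^{-n_2}\Big(\mathrm{Id}+\frac{M_j}{\Gamma}\Big),\qquad M_j=\sum_\sigma u_{j,\sigma}\sigma,\qquad \Gamma=\sqrt{2K\Lambda}. \tag{1}$$

This is a density matrix when $\|M_j\|\le\Gamma$. Otherwise the encoder uses the maximally mixed state and the run counts as a failure.

### 2.2 Histogram Formation

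A radius $0\le r\le n_1$ is fixed, and

$$\beta=\Pr[\mathrm{Bin}(n_1,p)\le r],\qquad v=\Pr[\mathrm{Bin}(n_1,\tfrac12)\le r],\qquad J=\max\{1,\lfloor\beta/(8v)\rfloor\}.$$

Since $\beta\ge v$, one has $\beta/(16v)\le J\le\beta/v\le2^{n_1}$. Addresses $x_1,\dots,x_J\in\{0,1\}^{n_1}$ are chosen so that the Hamming balls $A_j$ of radius $r$ around them satisfy

$$\sum_{i\ne j}W(A_j|x_i)\le\beta/2\quad\text{for all }j. \tag{2}$$

Such addresses exist by expurgation. The case $J=1$ is trivial. Otherwise draw $2J$ independent uniform addresses. Each sum in (2) has mean at most $2Jv\le\beta/4$, so it exceeds $\beta/2$ with probability at most $1/2$. Some draw therefore has $J$ good addresses, and deleting the others only reduces the sums.

The stored state is

$$\rho=\frac1J\sum_{j=1}^J|x_j\rangle\langle x_j|\otimes\rho_j. \tag{3}$$

It needs no ancilla. In each shot the encoder draws $j$ uniformly, draws an eigenvector of $\rho_j$ with probability equal to its eigenvalue, and loads it by amplitude embedding. These draws are not revealed to the decoder.

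### 2.3 Measurement and Recovery

The address qubits are measured in the computational basis. Each data qubit is measured along an independent uniformly random Pauli axis, as in classical shadows [11]. For each pair $(j,\sigma)$, a shot receives a score $\xi_{j,\sigma}$. If the observed address lies in $A_j$ and the axes agree with $\sigma$ on its support, the score is the product of the $\pm1$ outcomes on that support. Otherwise it is zero.

The estimate of $u_{j,\sigma}$ is the sign of the total score. Removing the public signs and the padding returns the quantized image.

## 3. ANALYTICAL SETUP AND EVALUATION METRICS

The codec is compared with every scheme of the following kind. An encoder maps a message $m$ to an arbitrary $n$-qubit density matrix $\rho_m$, and the decoder receives $S$ identical copies. In shot $t$ it selects any Bloch axis for each qubit, depending on the earlier records $Y^{t-1}$. It measures projectively along these axes and sees the outcome through $W$ as $Y_t\in\{\pm1\}^n$. Both parties may use a random seed independent of the message. In upper bounds the seed is fixed by averaging.

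The *payload* $b(n,S)$ is the largest $b$ for which every $b$-bit message can be decoded with failure probability at most $\varepsilon$. Image quality is measured by

$$\mathrm{MSE}=\frac1N\sum_{i=1}^N(z_i-\hat z_i)^2,\qquad \mathrm{PSNR}=-10\log_{10}\mathrm{MSE},$$

where $z_i$ and $\hat z_i$ are the original and reconstructed values. The entropy $H$, mutual information $I$ and divergence $D$ are in nats.

## 4. RESULTS AND DISCUSSION

For $\tau,\theta\in[0,1]$, define the nonnegative functions

$$f(\tau)=\tau+\log\big(p^{1+\tau}+(1-p)^{1+\tau}\big),\qquad g(\theta)=\log\big(1+3^{1-\theta}\lambda^\theta\big).$$

**Theorem 1 (payload exponent).** Fix $p\in[0,\frac12)$ and $\varepsilon\in(0,1)$. If $n^{-1}\log S\to s>0$, then $n^{-1}\log b(n,S)\to E(s)$, where

$$E(s)=\min\left\{\min_{0\le\tau\le1}\frac{s+f(\tau)}{1+\tau},\ \min_{0\le\theta\le1}\frac{\theta s+g(\theta)}{1+\theta}\right\}. \tag{4}$$

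The codec of Section 2 attains this exponent.

Table 1 gives $E$ explicitly. It uses the convention $0\log0=0$ and

$$\ell=\log\frac3\lambda,\qquad \delta_1=\frac{p^2}{p^2+(1-p)^2},\qquad \omega_1=\frac\lambda{1+\lambda},$$

$$s_1=1-h(p),\quad s_2=1-h(\delta_1),\quad s_3=\log(1+\lambda)+2\omega_1\ell,\quad s_4=2+\tfrac34\ell.$$

Table 1: The five regimes of the payload exponent

| Range | $E(s)$ | Parameter |
|---|---|---|
| $s\le s_1$ | $s$ | |
| $s_1\le s\le s_2$ | $1+\delta\log p+(1-\delta)\log(1-p)$ | $s=1-h(\delta)$, $\delta\in[\delta_1,p]$ |
| $s_2\le s\le s_3$ | $\frac12\big(s+\log(1+\lambda)\big)$ | |
| $s_3\le s\le s_4$ | $h(\omega)+\omega\log3$ | $s=h(\omega)+\omega\log3+\omega\ell$, $\omega\in[\omega_1,\frac34]$ |
| $s\ge s_4$ | $2$ | |

The proof consists of a guarantee for the codec and a limit for all schemes, both valid at finite $n$.

### 4.1 Reconstruction Guarantee

**Theorem 2.** For every message, the codec recovers all $JK$ bits with probability at least $1-\varepsilon$ whenever

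$$S\ge48\Lambda^2\,\frac{JK}{\beta}\Big(\frac3\lambda\Big)^w. \tag{5}$$

*Proof.* For Hermitian $d\times d$ matrices $B_i$ and independent uniform signs $u_i$, the matrix Rademacher inequality [12] states that
$$\Pr\Big[\big\|\textstyle\sum u_iB_i\big\|\ge\Gamma\Big]\le2d\exp\Big(-\Gamma^2\big/\big(2\|\textstyle\sum B_i^2\|\big)\Big).$$
As $\sigma^2=\mathrm{Id}$, encoding fails with probability at most $J2^{n_2+1}e^{-\Lambda}\le\varepsilon/2$.

Fix signs for which encoding succeeds. From (1) and (3),

$$\mathbb E\,\xi_{j,\sigma}=\frac{3^{-w}\eta^w}{J\Gamma}\sum_iW(A_j|x_i)u_{i,\sigma},\qquad \mathbb E\,\xi_{j,\sigma}^2=\frac{3^{-w}}J\sum_iW(A_j|x_i).$$

Put $\zeta=u_{j,\sigma}\xi_{j,\sigma}$. Since $W(A_j|x_j)=\beta$, condition (2) gives

$$\mathbb E\zeta\ge\mu_1:=\frac{3^{-w}\eta^w\beta}{2J\Gamma},\qquad \mathbb E\zeta^2\le\mu_2:=\frac{3^{1-w}\beta}{2J}.$$

Take $c=\mu_1/(2\mu_2)=\eta^w/(6\Gamma)\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$,

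$$\mathbb Ee^{-c\zeta}\le\exp\Big(-\frac{\mu_1^2}{4\mu_2}\Big)=\exp\Big(-\frac{(\lambda/3)^w\beta}{48JK\Lambda}\Big).$$

Under (5), the sum of $S$ independent copies of $\zeta$ is therefore nonpositive with probability at most $e^{-\Lambda}$. A union bound over $JK\le4^n$ bits contributes at most $\varepsilon/2$. ∎

### 4.2 A Limit for All Encodings

**Theorem 3.** Let $L=n+\log S$. There is an absolute constant $C$ such that, for every scheme of Section 3, every finitely supported message distribution, $\tau\in(0,1]$ and $\theta\in[0,1]$,

$$I(m;Y^S)\le\frac{CL}{\tau}\big(S\,2^{nf(\tau)}\big)^{1/(1+\tau)}, \tag{6}$$

$$I(m;Y^S)\le CL\big(S^\theta2^{ng(\theta)}\big)^{1/(1+\theta)}. \tag{7}$$

The idea is to give the decoder a small reserve of unmeasured copies. The reserve is paid for once, but it helps to predict every shot, whichever axes are chosen. Conditioning on extra copies in this way is related to the de Finetti argument of Brandão and Harrow [13].

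**Lemma 1.** Let $V$ be a function of $m$ and let $k\ge1$. Let $X^k_{(t)}$ denote the noiseless outcomes of $k$ further copies measured along the axes of shot $t$. Then

$$I(m;Y^S)\le H(V)+kn\ln2+\sum_{t=1}^SI\big(m;Y_t\mid X^k_{(t)},V,Y^{t-1}\big). \tag{8}$$

*Proof.* Adjoin a register $\mathsf R$ in the state $\rho_m^{\otimes k}$. Given $m$, it is independent of $Y^S$. Data processing and the chain rule give

$$I(m;Y^S)\le I(m;V)+I(m;\mathsf R|V)+\sum_t\big[H(Y_t|\mathsf R,V,Y^{t-1})-H(Y_t|m,Y^{t-1})\big].$$

Since $m$ is classical, $I(m;\mathsf R|V)\le H(\mathsf R)\le kn\ln2$.

Consider the $t$-th bracket alone. Measuring $\mathsf R$ along the axes selected by $Y^{t-1}$ is a channel on the conditioning systems, so it cannot decrease the first entropy. The second entropy equals $H(Y_t|m,X^k_{(t)},V,Y^{t-1})$. The bracket is thus at most the $t$-th term of (8). ∎

Once $(V,Y^{t-1})$ is fixed, the axes are fixed and the problem is classical. The message has some posterior law and determines a noiseless outcome distribution $P_m$ on $\{\pm1\}^n$. Given $m$, the variables $X_1,\dots,X_{k+1}$ are independent with law $P_m$, and $Y$ is $X_{k+1}$ passed through $W$. It suffices to bound

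$$\Delta=I(m;Y|X^k)$$

uniformly over such experiments. The first bound needs a moment inequality that holds for arbitrarily correlated outcomes.

**Lemma 2.** For every distribution $P$ on $\{\pm1\}^n$, with $Q=PW$, and every $\tau\in(0,1]$,

$$\sum_{y:\,Q(y)>0}\ \sum_xP(x)\frac{W(y|x)^{1+\tau}}{Q(y)^\tau}\le2^{nf(\tau)}.$$

*Proof.* The terms are nonnegative and continuous where $Q(y)>0$, so by a limit it suffices to treat $P>0$. Let $\mathcal T_a$ be the noise operator, which acts on each coordinate by $1\mapsto1$, $y_i\mapsto ay_i$. Put $F=2^nP$ and

$$\eta'=\frac{(1-p)^{1+\tau}-p^{1+\tau}}{(1-p)^{1+\tau}+p^{1+\tau}}\in[\eta,1],\qquad \eta_*=\sqrt{\eta\eta'}\ge\eta.$$

The sum equals $2^{nf(\tau)}\,\mathbb E[(\mathcal T_{\eta'}F)(\mathcal T_\eta F)^{-\tau}]$, with $y$ uniform.

In one variable, all functions $\varphi\ge0$ and $\psi>0$ satisfy

$$\mathbb E\big[(\mathcal T_{\eta'}\varphi)(\mathcal T_\eta\psi)^{-\tau}\big]\le\mathbb E\big[(\mathcal T_{\eta_*}\varphi)(\mathcal T_{\eta_*}\psi)^{-\tau}\big]. \tag{9}$$

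To see this, use linearity, symmetry and scaling to reduce to $\varphi=1+y$ and $\psi=1-zy$ with $|z|<1$. Write $(1-x)^{-\tau}=\sum_jc_jx^j$. The coefficients are positive and nonincreasing, since $c_{j+1}/c_j=(\tau+j)/(j+1)$. The left side of (9) is

$$\sum_{i\ge0}(\eta z)^{2i}\big(c_{2i}+c_{2i+1}\eta\eta'z\big).$$

Each bracket is nonnegative. Replacing both $\eta$ and $\eta'$ by $\eta_*$ leaves the brackets unchanged and does not decrease the even powers. This proves (9).

Apply (9) to one coordinate at a time, holding the others fixed. Together with Jensen's inequality, this gives
$$\mathbb E[(\mathcal T_{\eta'}F)(\mathcal T_\eta F)^{-\tau}]\le\mathbb E[(\mathcal T_{\eta_*}F)^{1-\tau}]\le1.\qquad∎$$

*Proof of (6).* Fix $m$, and put $P=P_m$, $Q=PW$ and $\hat Q=k^{-1}\sum_{i\le k}W(\cdot|X_i)$. As in Hayashi's resolvability argument [14], symmetry and Jensen's inequality over $X_2,\dots,X_k$ give

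$$\mathbb E\,D(\hat Q\|Q)\le\sum_{x,y}P(x)W(y|x)\ln\Big(1+\frac{W(y|x)}{kQ(y)}\Big)\le\frac{2^{nf(\tau)}}{\tau k^\tau}.$$

The last step uses $\ln(1+x)\le x^\tau/\tau$ and Lemma 2.

Write $d^2(Q,Q')=\sum_y(\sqrt{Q(y)}-\sqrt{Q'(y)})^2$. The standard comparison [15] is

$$d^2(Q,Q')\le D(Q\|Q')\le\big(2+\ln\max Q/Q'\big)\,d^2(Q,Q').$$

Take $Q'=(1-1/S)\hat Q+U/S$, where $U$ is uniform. Then $Q/Q'\le2^nS$, and convexity gives $d^2(Q,Q')\le d^2(Q,\hat Q)+2/S$. Since $Q'$ depends only on $X^k$,

$$\Delta\le\mathbb E\,D(Q\|Q')\le\big(2+\ln(2^nS)\big)\Big(\frac{2^{nf(\tau)}}{\tau k^\tau}+\frac2S\Big).$$

Insert this in (8), with $V$ constant and $k=\lceil(S2^{nf(\tau)})^{1/(1+\tau)}\rceil$. ∎

For the second bound, the decoder is also told the low-weight Pauli expectations. For $0\le w\le n$, put

$$K_{\le w}=\sum_{j\le w}\binom nj3^j,\qquad R_w=\sum_{j>w}\binom nj\lambda^j.$$

For $a\subseteq\{1,\dots,n\}$, write $\hat P_m(a)=\mathbb E_{P_m}\prod_{i\in a}x_i$.

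**Lemma 3.** Suppose that, for each $|a|\le w$, the value $\hat P_m(a)$ lies in an interval of length $\varepsilon_0$ that does not depend on $m$. Then

$$\Delta\le\frac{R_w}k\ln\Big(1+\frac2{\varepsilon_0}\Big)+2^n\varepsilon_0.$$

*Proof.* Let $T$ contain each coordinate independently with probability $\lambda$. The erasure comparison of Samorodnitsky and Polyanskiy–Wu [16], [17] states that $I(m;Y)\le I(m;X_T|T)$ whenever $m\to X\to Y$ is a Markov chain whose second step is $W$. Applied conditionally on $X^k$, it gives
$$\Delta\le\mathbb E_T\,I(m;Z_{k+1}|X^k),$$
where $Z_i$ is the restriction of $X_i$ to $T$.

Fix $T$. The $Z_i$ are independent and identically distributed given $m$, and $H(Z_{i+1}|Z^i)$ is nonincreasing in $i$. Hence

$$I(m;Z_{k+1}|X^k)\le I(m;Z_{k+1}|Z^k)\le I(m;Z^k)/k.$$

Let $\nu_T$ be the number of sets $a\subseteq T$ with $|a|>w$. Partition $[-1,1]$ into at most $1+2/\varepsilon_0$ cells of length at most $\varepsilon_0$. Let $V_T$ record the cell of $\hat P_m(a)$ for each of these sets. Then

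$$I(m;Z^k)\le\nu_T\ln(1+2/\varepsilon_0)+k\,I(m;Z_1|V_T).$$

Condition on $V_T$. By Fourier inversion, each probability $\pi_z=\Pr[Z_1=z\mid m]$ ranges over an interval of length at most $\varepsilon_0$ as $m$ varies. Therefore
$$\operatorname{Var}\pi_z=\mathbb E[\pi_z(\pi_z-\mathbb E\pi_z)]\le\varepsilon_0\,\mathbb E\pi_z.$$
Bounding the divergence by the $\chi^2$ divergence gives $I(m;Z_1|V_T)\le2^n\varepsilon_0$. Finally, $\mathbb E\nu_T=R_w$. ∎

*Proof of (7).* Put $\varepsilon_0=2^{-n}/S$. Let $V$ record $\operatorname{tr}(\rho_m\sigma)$, in cells of length at most $3^{-n}\varepsilon_0$, for all Pauli strings of weight at most $w$. Then $H(V)=O(LK_{\le w})$.

For any choice of axes, $\hat P_m(a)$ is a linear combination of $3^{|a|}$ Pauli expectations of weight $|a|$, with coefficients in $[-1,1]$. Lemma 3 therefore applies to every term of (8). Choosing $k=\max\{1,\lceil\sqrt{SR_w}\,\rceil\}$ gives

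$$I(m;Y^S)=O(L)\big(K_{\le w}+\sqrt{SR_w}\big). \tag{10}$$

Put $\alpha=\lambda/3$ and $G=2^{ng(\theta)}=\sum_j\binom nj3^j\alpha^{\theta j}$. If $G>S$, then (7) follows from $I(m;Y^S)\le Sn\ln2$. Otherwise let $z=(G/S)^{1/(1+\theta)}\le1$, and let $w\le n$ be the largest integer with $\alpha^w\ge z$. Comparing term by term,

$$K_{\le w}\le Gz^{-\theta},\qquad R_w\le Gz^{1-\theta}.$$

Both terms in (10) are then at most $Gz^{-\theta}=(S^\theta G)^{1/(1+\theta)}$. ∎

### 4.3 Matching the Two Bounds

*Proof of Theorem 1 and Table 1.* Fano's inequality and Theorem 3 give $\limsup n^{-1}\log b\le E(s)$. The case $\tau=0$ follows by continuity.

For the reverse inequality, define two families of points $(s,e)$:

$$\mathbf A(\delta)=\big(1-h(\delta),\ 1+\delta\log p+(1-\delta)\log(1-p)\big),\qquad 0\le\delta\le p,$$

$$\mathbf D(\omega)=\big(h(\omega)+\omega\log3+\omega\ell,\ h(\omega)+\omega\log3\big),\qquad 0\le\omega\le\tfrac34.$$

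For $c\in[0,1]$, take $n_1=\min\{\lfloor cn\rfloor,n-1\}$, $r=\lfloor\delta n_1\rfloor$ and $w=\max\{1,\lfloor\omega n_2\rfloor\}$. Standard binomial estimates give, up to errors $o(n)$,

$$\log v=-n_1(1-h(\delta)),\qquad \log\beta=n_1\big(h(\delta)+\delta\log p+(1-\delta)\log(1-p)\big),$$

and $\log K=n_2(h(\omega)+\omega\log3)$. Recall that $J$ is within a constant factor of $\beta/v$. By Theorem 2, the codec recovers $2^{ne+o(n)}$ bits from $2^{ns+o(n)}$ shots at every point

$$(s,e)=c\,\mathbf A(\delta)+(1-c)\,\mathbf D(\omega).$$

Now put

$$\delta_\tau=\frac{p^{1+\tau}}{p^{1+\tau}+(1-p)^{1+\tau}},\qquad \omega_\theta=\frac{3^{1-\theta}\lambda^\theta}{1+3^{1-\theta}\lambda^\theta}.$$

Substitution shows that $\mathbf A(\delta_\tau)$ lies on the line $(1+\tau)e=s+f(\tau)$, and that $\mathbf D(\omega_\theta)$ lies on the line $(1+\theta)e=\theta s+g(\theta)$. The lines for $\tau=1$ and $\theta=1$ coincide, because $f(1)=g(1)=\log(1+\lambda)$.

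Consider the continuous path with the following four pieces:

1. The segment from $\mathbf D(0)=(0,0)$ to $\mathbf A(p)$, which lies on the line $\tau=0$.
2. The arc $\mathbf A(\delta_\tau)$, as $\tau$ goes from 0 to 1.
3. The segment from $\mathbf A(\delta_1)$ to $\mathbf D(\omega_1)$, which lies on the common line.
4. The arc $\mathbf D(\omega_\theta)$, as $\theta$ goes from 1 to 0, ending at $(s_4,2)$.

Every point of the path lies on a line in (4), so $e\ge E(s)$. Every point is also achievable, so $e\le E(s)$. The path meets every $s\in[0,s_4]$, and $E\le2$ by the line $\theta=0$. Using the codec for some $s'<s$ absorbs the $o(n)$ term in the shot count. Continuity of $E$ then proves the theorem.

The four pieces give the first four rows of Table 1, and the last row follows because $E$ is nondecreasing. It remains to check that $s_2\le s_3$. The common line gives $s_2=\log(1+\lambda)+2D(\delta_1\|p)\log \mathrm e$. The $\chi^2$ bound gives $D(\delta_1\|p)\le\lambda(1-\lambda)/(1+\lambda)^2\le\omega_1$. Since $\log \mathrm e<\ell$, the claim follows. ∎

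### 4.4 Optimal Qubit Count for Images

**Corollary 4.** Fix $\gamma>1$ and a target $0<D_0<1/8$, which corresponds to a PSNR above about 9 dB. Allow $S=\lceil N^\gamma\rceil$ shots and $o(N)$ bits of classical side information. The least number of qubits with which every image can be reconstructed at expected MSE at most $D_0$ is

$$(\kappa+o(1))\log N,\qquad\text{where}\quad\kappa E(\gamma/\kappa)=1.$$

This is attained without side information. In the third regime of Table 1, $\kappa=(2-\gamma)/\log(1+\lambda)$. Moreover,

$$\kappa=\tfrac12\quad\text{if and only if}\quad\gamma\ge1+\tfrac38\log(3/\lambda).$$

*Proof.* By (4), the function $\kappa\mapsto\kappa E(\gamma/\kappa)$ is concave and nondecreasing. It rises from 0 to $\gamma>1$, so it crosses 1 exactly once.

For sufficiency, choose $q$ with $4^{-q-1}\le D_0/2$ and take $\varepsilon=D_0/2$. By Theorem 1, $\lceil\kappa'\log N\rceil$ qubits carry the $qN$ bits for every $\kappa'>\kappa$ and large $N$.

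For necessity, let the image be uniform on $\{0,1\}^N$. Rounding the reconstruction gives an average bit error rate of at most $4D_0<1/2$. By Fano's inequality, the decoder must obtain at least $N(1-h(4D_0))$ bits of information, of which the side information supplies only $o(N)$. Suppose $n\le\kappa'\log N$ with $\kappa'<\kappa$. Theorem 3, applied conditionally on the side information, bounds the remainder by $N^{\kappa'E(\gamma/\kappa')+o(1)}=o(N)$. This is a contradiction.

The two explicit statements follow from Table 1. ∎

Table 2: Rounded values of the formulas in Corollary 4

| Readout error $p$ | $\kappa$ at $\gamma=1.2$ | $\kappa$ at $\gamma=1.4$ | Least $\gamma$ with $\kappa=\frac12$ |
|---|---|---|---|
| 0 | 0.800 | 0.600 | 1.594 |
| 0.01 | 0.824 | 0.618 | 1.616 |
| 0.05 | 0.935 | 0.701 | 1.708 |

The standard formats cannot reach these values. Copies of a pure state lie in the symmetric subspace, of dimension at most $(S+1)^{2^n}$. By Holevo's bound they yield at most $2^n\log(S+1)$ bits under any measurement. The same bound holds for any state read in one fixed basis, because the outcome counts are a sufficient statistic. Table 3 lists the consequences.

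Table 3: Qubit comparison at fixed PSNR with polynomially many shots

| Method | Qubits | Classical image data |
|---|---|---|
| FRQI [2] | $\lceil\log N\rceil+1$ | None |
| NEQR [3] | $\lceil\log N\rceil+q$ | None |
| Histogram embedding [1] | $\lceil\log B\rceil$ | About $N$ weights |
| Any pure-state or fixed-basis scheme | At least $(1-o(1))\log N$ | $o(N)$ bits |
| **Proposed** | $(\kappa+o(1))\log N$, with $\kappa$ down to $\frac12$ | None |

For the setting of [1], with 5 qubits and 4096 shots, the measurements carry fewer than 385 bits. The reported fidelity must therefore come from the stored weights. The histogram itself can also be stored more compactly. If its counts are polynomial in $B$, Theorem 1 recovers it exactly from $(\frac12+o(1))\log B$ qubits with polynomially many shots.

At $p=0$, the saturation point $2^{s_4}\approx9.118$ coincides with the base of the lower bound in [6]. Theorem 1 shows that this is the exact threshold for retrieving $4^{n-o(n)}$ bits with any encoding. It lies exponentially below the cost of full tomography with single-qubit measurements [7].

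The saving in qubits is paid for in shots, and the constants in (5) are large. With $n_1=0$ and $w=10$, the 8-bit, $3403\times5266\times3$ image of [1] fits losslessly in 16 qubits, against 26 for amplitude embedding. However, (5) then asks for about $10^{18}$ shots at $p=0$ and $\varepsilon=0.01$. The results describe the limits of quantum image representations and do not imply an advantage over classical storage.

## 5. CONCLUSION & FUTURE RESEARCH DIRECTIONS

A histogram of addresses combined with Pauli-coded bixels attains the optimal payload exponent under noisy single-qubit projective readout, for every shot exponent and every error rate below $1/2$. The image is reconstructed from measurements alone, using as few as half the qubits of any pure-state representation. Several questions remain:

- **Richer Readout:** Theorem 3 does not cover non-projective or entangled measurements, or feed-forward within a single shot.
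- **Preparation Noise:** Independent depolarization just before readout is equivalent to a larger $p$. Errors that accumulate during state preparation are not modelled.
- **Finite Registers:** Only the exponent is shown to be optimal, and the remaining subexponential factors matter for small devices.
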